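# An integral test for the persistence of critical branching, and the classification of critical Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic integral test for the persistence of a spatially homogeneous critical branching system. It holds for every cluster law of mean one. It decides the persistence of Kirchner's cluster cascades, the stability of critical cluster fields, and the transience of random walk indexed by the infinite invariant tree. We then classify all stationary Hawkes processes without ancestors, with no assumption on the kernel or on the mean rate. A nonzero one exists if and only if $1/(1-\hat h)$ is square integrable near $0$. Finally, we show that a non-persistent system can have a nontrivial stationary equilibrium of infinite intensity, and we give a condition on the offspring law that excludes this.

## 1. Introduction

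### 1.1 The model

Let $\mathbb G=\mathbb R^{d_1}\times\mathbb Z^{d_2}$, with Haar measure $dx$. Write $|A|$ for the measure of $A$, $\mu(f)=\int f\,d\mu$, and $\theta_x\mu$ for the translate of $\mu$ by $x$. A *window* is a bounded open neighbourhood of $0$.

A *critical cluster* is a point process $\chi=\sum_{i=1}^K\delta_{Y_i}$ on $\mathbb G$ with $\mathbb EK=1$. In the associated branching random walk, a particle at $x$ has children at the points $x+Y_i$, independently of all other particles. Nothing else is assumed unless stated. We say that $\chi$ has *independent displacements* if the $Y_i$ are i.i.d. and independent of $K$. Put
$$\rho=\mathbb E\chi,\qquad Pf(x)=\int f(x+y)\,\rho(dy),\qquad g_B=\sum_{n\ge0}P^n1_B .$$
If the $\rho$-walk is transient, then $g_B$ is bounded for every window $B$. Otherwise the walk returns to every window infinitely often.

The *cascade* $\xi_n$ of [Ki2] consists of generations $0,\dots,n-1$ of independent branching random walks whose roots form a Poisson process of intensity $c/n$, where $c>0$. It converges in law to a stationary limit $\pi_c$ (Lemma 1). The cluster is *persistent* if $\pi_c$ is not the law of the empty process. It is *stable* if generation $n$ alone, started from a unit Poisson process, does not converge to the empty process.

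The *infinite Palm tree* is built as follows. Let $(\chi_n,I_n)_{n\ge0}$ be i.i.d. clusters with a distinguished child, with law
$$\mathbb EH(\chi_n,I_n)=\mathbb E\sum_{i\le K}H(\chi,i).$$
Write $Y_{n,j}$ for the points of $\chi_n$. Set $S_0=0$ and $S_{n+1}=S_n-Y_{n,I_n}$, so that $S$ is the reversed $\rho$-walk. The particle $S_{n+1}$ is the parent of $S_n$, and its other children sit at $S_{n+1}+Y_{n,j}$, $j\ne I_n$. These siblings and $S_0$ start independent branching random walks. Let $\eta$ be the counting measure of all particles in this tree.

### 1.2 Previous results

**Cascades.** For simple diffuse clusters of finite variance, Kirchner [Ki2] proved that persistence is equivalent to local finiteness of $\eta$. He showed that
$$\int_{|t|<\varepsilon}\frac{dt}{|1-\hat\rho(t)|^2}<\infty\quad\text{for some }\varepsilon>0\tag{1}$$
is sufficient. His only explicit necessary condition is transience of $\rho$. He leaves open better necessary conditions (including examples of extinction in dimensions 3 and 4), a systematic comparison with stability, and a pathwise equation for the limit.

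**Stability.** If $0<\operatorname{Var}K<\infty$, stability is equivalent to transience of the symmetrized walk [MKM, Ch. 12]. Kallenberg's criteria for general clusters [Ka1; Ka2, Ch. 13] concern the almost sure finiteness of a random backward tree.

**Tree-indexed walks.** Benjamini and Curien [BC] treated simple random walk with geometric offspring. Le Gall and Lin [LL] gave a sufficient condition for linear growth of the range on $\mathbb Z^d$. Linear growth is equivalent to local finiteness of $\eta$ [Au]. For offspring laws attracted to an $\alpha$-stable law, and centred steps with enough moments, the tree is transient for $d>2\alpha/(\alpha-1)$ [LL]. Aurillard [Au] recently proved recurrence for $d<2\alpha/(\alpha-1)$. He leaves open the classification at the critical dimension for $\alpha<2$, and recurrence of the infinite tree for $\alpha=1$.

**Hawkes processes.** Brémaud and Massoulié [BM] constructed Hawkes processes without ancestors for kernels with $h(t)\sim rt^{-1-\alpha}$, $0<\alpha<1/2$, and $t^{1+\alpha}h(t)$ bounded. They excluded solutions of finite mean rate when $\int th(t)\,dt<\infty$. Kirchner [Ki1] conjectured that existence is equivalent to transience of the symmetrized walk, and asserted uniqueness among ergodic laws of a given finite intensity. Condition (1) also appears for finite-variance solutions of integrated autoregressions [GSS].

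**Infinite intensity.** Bramson, Cox and Greven [BCG] and Klenke [Kl] classified the equilibria of critical branching Brownian motion without assuming finite intensity or translation invariance.

### 1.3 New results

For measurable $u\ge0$ define
$$J(u)=\int_{\mathbb G}\mathbb E\Big[\sum_{i\le K}u(x+Y_i)\,\Big(1\wedge\sum_{j\ne i}u(x+Y_j)\Big)\Big]dx .$$

**Theorem A (integral test).** *For every critical cluster the following are equivalent.*

1. *The cluster is persistent.*
2. *$\pi_c$ has intensity $c$.*
3. *$\eta$ is a.s. locally finite.*
4. *$\rho$ is transient and $J(g_B)<\infty$ for some (equivalently, every) window $B$.*

*If these fail, then $\eta(B)=\infty$ a.s. for every window $B$.*

The main point is that condition 4 is necessary. To make the test explicit, put $\Phi(w)=\mathbb E(1-w)^K-1+w$ for $0\le w\le1$.

**Corollary B.** *Assume $\mathbb P(K=1)<1$.*

*(a) Persistence implies (1). If $\mathbb EK^2<\infty$, persistence is equivalent to (1).*

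*(b) With independent displacements, persistence holds if and only if $\rho$ is transient and $\int\Phi\big(g_B(x)/\|g_B\|_\infty\big)dx<\infty$.*

*(c) Take independent displacements on $\mathbb R^d$ or $\mathbb Z^d$, with mean zero and finite nonsingular covariance. Then persistence holds if and only if*
$$d\ge5\quad\text{and}\quad\mathbb EK^{d/(d-2)}<\infty .$$

*(d) An arbitrary cluster is stable if and only if $\sum_nJ(P^n1_B)<\infty$. With independent displacements this reads $\sum_n\int\Phi(P^n1_B)<\infty$.*

Part (a) is the converse of Kirchner's criterion. For example, let $K$ have finite positive variance, and let $\rho$ have mean $m$ and finite nonsingular covariance. Then $|1-\hat\rho(t)|\asymp|m\cdot t|+|t|^2$ near $0$. So persistence holds exactly for $d\ge5$ if $m=0$, and exactly for $d\ge4$ if $m\neq0$.

Part (c) settles both questions from [Au], assuming only two moments of the step law. Part (d) gives the comparison with stability: its test is $\sum_nJ(P^n1_B)$, whereas the test for persistence is the larger quantity $J(\sum_nP^n1_B)$.

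Now let $h$ be a probability density on $(0,\infty)$. A *critical Hawkes process* is a stationary simple point process $\xi$ on $\mathbb R$ such that
$$\lambda(t)=\int_{(-\infty,t)}h(t-r)\,\xi(dr)$$
is a.s. locally integrable and is the stochastic intensity of $\xi$ in its own filtration. We allow $\mathbb E\lambda(0)=\infty$. In the next theorem $\pi_c$ is the cascade limit for the Poisson cluster with intensity $h$, and $\pi_0$ is the law of the empty process.

**Theorem C (critical Hawkes processes).** *A nonzero critical Hawkes process exists if and only if*
$$\int_{-1}^1\frac{dt}{|1-\hat h(t)|^2}<\infty .$$
*In that case the laws of critical Hawkes processes are exactly the mixtures of the $\pi_c$, $0\le c<\infty$, and each $\pi_c$ is ergodic. So there is exactly one ergodic law for each finite rate, and none of infinite rate.*

Suppose $\bar H(x)=\int_x^\infty h$ is regularly varying of index $-\alpha$, with $0<\alpha<1$. Then $1-\hat h(t)\sim\Gamma(1-\alpha)e^{-i\pi\alpha/2}\bar H(1/t)$ as $t\downarrow0$, and the criterion becomes $\int_1^\infty(x\bar H(x))^{-2}dx<\infty$. The symmetrized walk is transient for all these $\alpha$, by the Chung–Fuchs test. Thus tails $x^{-\alpha}$ with $1/2\le\alpha<1$ disprove the conjecture of [Ki1].

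An *equilibrium* is a translation-invariant law of a locally finite point process that is unchanged when every point is independently replaced by its children. Its intensity may be infinite.

**Theorem D (equilibria of unstable clusters).** *Consider clusters with independent displacements.*

*(a) Suppose the cluster is not stable and, for some constant $C$,*
$$r\,\mathbb E[K;K>r]\le C\,\mathbb E(K\wedge r)^2\qquad(r\ge1).\tag{2}$$
*Then the empty process is the only equilibrium.*

*(b) There is an unstable cluster on $\mathbb Z$ that has a nonempty equilibrium.*

Condition (2) holds if $K$ has finite variance or is attracted to a stable law of index in $(1,2]$. The step law in (a) is arbitrary. Unlike [BCG, Kl], we treat only translation-invariant laws.

To our knowledge, the general test and the results stated after it are new, apart from the cases credited in §1.2. Proposition 2 also gives the pathwise equation conjectured in [Ki2].

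## 2. The limit process

For $0<s<1$, let $\xi^s$ be the total population when the roots are Poisson with intensity $c(1-s)$ and each child is independently retained with probability $s$. A deleted child has no descendants. Both $\xi_n$ and $\xi^s$ have intensity $c$.

Let $\ell(t)=(1-e^{-t})/t$, with $\ell(0)=1$ and $\ell(\infty)=0$. Define
$$\mathcal C(f)=\int f(x)\,\mathbb E\,\ell\big(\theta_x\eta(f)\big)\,dx .$$

**Lemma 1.** *For integrable $f\ge0$, both $\mathbb Ee^{-\xi_n(f)}$ as $n\to\infty$ and $\mathbb Ee^{-\xi^s(f)}$ as $s\uparrow1$ tend to $e^{-c\,\mathcal C(f)}$. The functional $\mathcal C$ is 1-Lipschitz on $L^1_+$. The two processes have a common weak limit $\pi_c$, and for $f\in C_c^+$,*
$$\int\mu(f)\,\pi_c(d\mu)=c\int f(x)\,\mathbb P\big(\theta_x\eta(f)<\infty\big)\,dx .\tag{3}$$

*Proof.* Attach i.i.d. families $T$ of mean size $m$ to Poisson roots of intensity $c/m$. Since $1-e^{-t}=t\ell(t)$, the Laplace exponent is
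$$\frac cm\int\mathbb E\big[1-e^{-\theta_zT(f)}\big]dz=c\int f(x)\,\mathbb E\,\ell\big(\theta_x\hat T(f)\big)\,dx .$$
Here $\hat T$ is the size-biased family seen from a uniformly chosen particle. The left side is $c$-Lipschitz in $f\in L^1_+$.

By induction on $l$, the tree seen from a size-biased particle of generation $l$ is the subtree of the Palm tree rooted at $S_l$. This is the usual spine decomposition [Ka1; Ki2, §4]. It identifies $\hat T$ in both cases:

- For $\xi^s$, it is the component of $S_0$ under bond percolation with parameter $s$ on the Palm tree.
- For $\xi_n$, it consists of the first $n$ generations of the subtree rooted at $S_{\lfloor nV\rfloor}$, with $V$ independent and uniform on $(0,1)$.

Under the natural couplings $\hat T\le\eta$, and every particle is eventually included. Dominated convergence gives the limit of the exponents. Constant intensity gives tightness. Formula (3) follows by computing $\lim_{\varepsilon\downarrow0}\mathcal C(\varepsilon f)/\varepsilon$. ∎

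## 3. Proof of Theorem A

### 3.1 Sufficiency

Suppose $\rho$ is transient and $J(g_B)<\infty$. Given the spine and its siblings, the families of the siblings of $S_n$ put on average
$$W_n(x)=\sum_{j\ne I_n}g_B(x+S_{n+1}+Y_{n,j})<\infty$$
particles in $B-x$. So they hit $B-x$ with conditional probability at most $1\wedge W_n(x)$.

If $x$ has density $1_B$, then $x+S_n$ has density $P^n1_B$ and is independent of $(\chi_n,I_n)$. Therefore
$$\int_B\mathbb E\sum_n\big(1\wedge W_n(x)\big)dx=\int g_B(z)\,\mathbb E\sum_i\Big(1\wedge\sum_{j\ne i}g_B(z-Y_i+Y_j)\Big)dz=J(g_B).$$
By Borel–Cantelli, for almost every $x\in B$ only finitely many levels $n$ contribute to $\eta(B-x)$. Each level contributes finitely many particles, as do the spine and the descendants of $S_0$. Thus $\eta(B-x)<\infty$ a.s.

Hence condition 4 for every window implies 3, which implies 2 by (3), which implies 1.

Next suppose only that $\mathbb P(\eta(B')<\infty)>0$ for one window $B'$. Then (3), with $f$ of small support, gives persistence. This proves the last sentence of the theorem, and shows that condition 4 for one window implies 1. It remains to show that 1 implies 4 for every window.

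### 3.2 An elementary inequality

For $0\le u\le1$ write $u_i=u(x+Y_i)$, and set
$$N(u)(x)=\mathbb E\Big[\sum_iu_i-1+\prod_i(1-u_i)\Big].$$
Given the $u_i$, let $R$ be a sum of independent Bernoulli$(u_i)$ variables. The bracket is the mean of $(R-1)_+$, and $\frac12R1_{R\ge2}\le(R-1)_+\le R1_{R\ge2}$. The mean of $R1_{R\ge2}$ is $\sum_iu_i\big(1-\prod_{j\ne i}(1-u_j)\big)$. Since $1-\prod(1-u_j)$ lies between $\frac12(1\wedge\sum u_j)$ and $1\wedge\sum u_j$, we get
$$\tfrac14J(u)\le\int N(u)\le J(u).\tag{4}$$
Also, $J$ is monotone, and $J(\varepsilon u)\ge\varepsilon^2J(u)$ for $\varepsilon\le1$.

### 3.3 Necessity

Assume persistence. If $\rho$ were recurrent, the spine alone would give $\theta_x\eta(f)=\infty$ whenever $f\in C_c^+$ and $f(x)>0$. So (3) shows that $\rho$ is transient.

Fix a window $B$. Since $\pi_c$ is stationary and nonempty, there is $p>0$ such that $\mathbb P(\xi^s(B)>0)\ge p$ for all $s$ near $1$. Fix such an $s\ge1/2$. For bounded $A$ put $g^s_A=\sum_ns^nP^n1_A$.

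Let $Z_x$ be the sum of $g_B^s$ over the retained children of a particle at $x$. Define
$$m(x)=\mathbb EZ_x=g^s_B(x)-1_B(x),\qquad F_s(x)=\mathbb Ee^{-Z_x}-e^{-m(x)}\ge0 .$$
The central claim is
$$\limsup_{s\uparrow1}\int F_s<\infty .\tag{5}$$

*Step 1: an exploration martingale.* Keep only the families whose roots lie in a bounded set $W$, and call the resulting finite population $\xi^{s,W}$. Reveal the roots and declare them active. At step $k\geq 0$, choose an active particle by a fixed rule and call its position $x_k$. Declare it explored, reveal its retained children, and declare them active. Stop when no active particle remains. Before step $k$, put
$$M^A_k=\sum_{\text{explored}}1_A(x)+\sum_{\text{active}}g^s_A(x).$$
This is a nonnegative martingale. It increases with $A$, and its mean is at most $c|A|$.

For $A=B$ the increment is distributed as $Z_{x_k}-m(x_k)$. So the conditional mean increment of $e^{-M_k^B}$ is $e^{-M^B_k}e^{m(x_k)}F_s(x_k)$. These increments have total expectation at most $1$. Applying this to translates of $B$ gives
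$$\mathbb E\sum_ke^{-M_k^{B+z}}F_s(x_k-z)\le1\qquad(z\in\mathbb G).\tag{6}$$

*Step 2: from the random sum to the integral.* This step follows the principle of Jeulin's lemma [Je]. Put $L=2c|B+B|/p$ and $\Omega_W=\{\sup_kM_k^{B+B}\le L\}$. Doob's inequality gives $\mathbb P(\Omega_W^c)\le p/2$.

On $\Omega_W$ we have $M_k^{B+z}\le L$ for all $k$ and all $z\in B$. Every particle is eventually explored, so integrating (6) over $z\in B$ yields
$$\int F_s(x)\,\mathbb E\big[\xi^{s,W}(x+B);\,\Omega_W\big]dx\le e^L|B| .$$
The expectation is at least $\big(\mathbb P(\xi^{s,W}(x+B)>0)-p/2\big)_+$. As $W\uparrow\mathbb G$, this increases to at least $p/2$ for every $x$, by stationarity of $\xi^s$. Hence $\int F_s\le2e^L|B|/p$, which proves (5).

*Step 3: from $F_s$ to $J$.* Put $u=1-e^{-g_B^s}$, an integrable function. Then $\mathbb Ee^{-Z_x}=\mathbb E\prod_i(1-su_i)$ and $1-e^{-m}\ge u-1_B$. Therefore
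$$N(su)=F_s+sPu-(1-e^{-m})\le F_s+Pu-u+1_B .$$
Since $\int Pu=\int u$, inequality (4) gives $J(su)\le4\int F_s+4|B|$.

Because $g_B$ is bounded, $su\ge\varepsilon g^s_B$ for some $\varepsilon>0$ independent of $s$. Let $s\uparrow1$. By (5) and monotone convergence, $J(g_B)<\infty$. ∎

## 4. Consequences of the test

### 4.1 Proof of Corollary B

**(a)** We first show that (1) is equivalent to $g_B\in L^2$. For nonnegative $f\in L^1\cap L^2$, Plancherel's theorem gives
$$\Big\|\sum_ns^nP^nf\Big\|_2^2=\text{const}\cdot\int\frac{|\hat f|^2}{|1-s\hat\rho|^2}.$$
If $g_B\in L^2$, take $f=1_B$ and use Fatou's lemma to obtain (1).

Conversely, take a Fejér-type function $f\ge1_B$ whose transform is bounded and supported in $\{|t|<\varepsilon\}$. For $|z|\le1$,
$$|1-sz|^2-s|1-z|^2=(1-s)(1-s|z|^2)\ge0 .$$
So (1) bounds the norms uniformly as $s\uparrow1$. Thus $g_B\in L^2$, and in particular $\rho$ is transient.

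In the notation of §3.3, restricting to the event $\{K=0\}$ gives
$$F_s=e^{-m}\,\mathbb E\big[e^{-(Z-m)}-1+(Z-m)\big]\ge\tfrac12\,\mathbb P(K=0)\,e^{-m}m^2 .$$
Here $\mathbb P(K=0)>0$ and $m\le\|g_B\|_\infty$. By (5), persistence implies $g_B\in L^2$. The converse for finite variance follows from $J(g_B)\le\mathbb E[K(K-1)]\,\|g_B\|_2^2$.

**(b)** With independent displacements, $N(u)=\Phi(Pu)$. Apply (4) to $u=g_B/\|g_B\|_\infty$, and note that $Pu=u$ outside $B$.

**(c)** For $d\le2$ the walk is recurrent. Let $d\ge3$ and $\beta=d/(d-2)$. Near $0$ we have $|\hat\rho(t)|\le e^{-c_1|t|^2}$. Fourier inversion with the majorant from (a) gives $P^n1_B\le C(n+1)^{-d/2}$. Hence, for every $A$ of finite measure,
$$\int_Ag_B\le\sum_n\min\{|B|,\,C|A|(n+1)^{-d/2}\}\le C'|A|^{2/d}.\tag{7}$$
It follows that $|\{g_B>t\}|\le C''t^{-\beta}$.

Chebyshev's inequality gives $\int_{|x|\le R}g_B\ge c_2R^2$ for large $R$. If $t=c_3R^{2-d}$ with $c_3$ small, at least half of this lower bound comes from $\{g_B>t\}$. By (7), that set has measure at least $c_4R^d$. Thus $|\{g_B>t\}|\asymp t^{-\beta}$ as $t\downarrow0$, and the test in (b) becomes
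$$\int_0^1\Phi(t)\,t^{-\beta-1}dt<\infty .$$
The estimates in §3.2 give $\Phi(t)\asymp\mathbb E[(Kt)^2\wedge Kt;\,K\ge2]$. So the integral diverges when $\beta\ge2$. When $1<\beta<2$, it converges exactly if $\mathbb EK^\beta<\infty$.

**(d)** Apply Theorem A on $\mathbb G\times\mathbb Z$ to the cluster $\sum_i\delta_{(Y_i,1)}$ and the window $B\times\{0\}$. This walk is transient, and the test is $\sum_nJ(P^n1_B)<\infty$.

It remains to identify persistence of this cluster with stability of $\chi$. For $f\in C_c^+(\mathbb G)$, let $1-v_k(x)$ be the Laplace functional at $f$ of generation $k$ from one ancestor at $x$. Then $v_{k+1}\le Pv_k$, so $\int v_k$ decreases. Stability means that its limit is positive for some $f$. The time-zero slice of the space-time cascade has Laplace exponent $\frac cn\sum_{k<n}\int v_k$, which tends to $c\lim\int v_k$. ∎

### 4.2 The pathwise equation

**Proposition 2.** *Let $\chi$ be a simple persistent cluster on $\mathbb R^d$ with $\rho$ atomless. Then $\pi_c$ is simple. Moreover, there are $\xi\sim\pi_c$ and mutually independent clusters $\chi^x\overset d=\theta_x\chi$, $x\in\mathbb R^d$, such that $\xi=\sum_{x\in\xi}\chi^x$ a.s.*

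*Proof.* The assumptions give $\eta\{0\}=1$ a.s. Let $B_\varepsilon$ be the open ball of radius $\varepsilon$, and count the points $x\in B$ of $\mu$ for which $\mu(x+B_\varepsilon)\ge2$. This count is lower semicontinuous in $\mu$. By the Mecke formula, its mean for $\xi^s$ is at most
$$c|B|\big(c|B_\varepsilon|+\mathbb P(\eta(B_\varepsilon)\ge2)\big).$$
This tends to $0$ with $\varepsilon$, because $\eta$ is locally finite. So $\pi_c$ is simple.

Mark each particle of $\xi^s$ with its cluster of displacements before thinning. The marked processes $\Xi^s$ all have mean measure $c\,dx\otimes\mathcal L(\chi)$, so they are tight. A subsequential limit $\Xi$ has mean measure at most this one, and Theorem A(2) forces equality.

For $f\in C_c$ put $H(x,\nu)=f(x)-\theta_x\nu(f)$. Then $\Xi^s(H)$ is the sum of $f$ over roots minus its sum over deleted children. Hence $\mathbb E|\Xi^s(H)|\le2c(1-s)\|f\|_1$. Approximate $H$ in $L^1$ of the mean measure by bounded continuous functions with bounded support in $x$. Fatou's lemma then gives $\Xi(H)=0$ a.s.

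Thus the ground process $\xi$ equals the sum of its translated marks. Use these as $\chi^x$ for $x\in\xi$, and use an independent cluster field elsewhere. Since $\xi$ has no fixed atoms, the resulting field has the required finite-dimensional laws. ∎

## 5. A tool for infinite intensity

First moments say nothing about a stationary process of infinite intensity. Proposition 4 below replaces them.

In this section $\rho$ is any transient step law. Let $\kappa:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\kappa(0)=0$. Put $\Phi(w)=w\kappa(w)$ and $\phi(w)=w-\Phi(w)$, and assume that $\phi$ is nondecreasing.

For integrable $q\ge0$, let $w_q$ be the minimal nonnegative solution of
$$w=q+P\phi(w),\tag{8}$$
obtained by iteration from $0$. It increases with $q$. It is bounded by $\sum_nP^nq$, which is locally integrable by transience. Call $q$ a *source* if $w_q$ is bounded.

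We represent $w=w_q$ by a killed walk, as Zhu [Zh] does for hitting probabilities. Under a measure $\mathbf Q$ of total mass $\int q$, let $X_0$ have density $q$ and put $X_j=X_0+S_j$. At $X_j$ the walk is killed with probability $\kappa(w(X_j))$. Let $\tau$ be the killing time. Iterating (8) $n$ times leaves a remainder at most $P^nw\le\sum_{j\ge n}P^jq$, which tends to $0$ a.e. Consequently
$$\sum_j\mathbf Q(X_j\in dx,\ \tau\ge j)=w(x)\,dx,\qquad\mathbf Q(X_\tau\in dx,\ \tau<\infty)=\Phi(w(x))\,dx .\tag{9}$$

Call a source $q$ *dissipated* if $\int\Phi(w_{q'})=\int q'$ whenever $0\le q'\le q$. Call a set $A$ *thick at $y$* if, with probability at least $3/4$,
$$\#\{j<n:\ y+S_j\notin A\}\le n/32\quad\text{for all }n\ge1.\tag{10}$$

**Lemma 3.** *If $q$ is dissipated and $A$ is thick at every $y$ with $q(y)>0$, then $\int_A\Phi(w_q)\ge\frac14\int q$.*

*Proof.* By (9), $\tau<\infty$ holds $\mathbf Q$-a.e. We first show that $w$ is unlikely to rise sharply before the walk is killed.

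Fix $a>0$. Let $b_n$ be the occupation density of the killed walk, counting only those times $j\le n$ at or after its first visit to $\{w<a\}$. On $\{w<a\}$ we have $b_n\le w<a$. Elsewhere $b_n\le Pb_{n-1}$, with $b_{-1}=0$. By induction, $b_n\le a$ a.e.

Let $E=\{\min_{i\le\tau}w(X_i)<w(X_\tau)/8\}$. If $E$ occurs and $2^k\le w(X_\tau)<2^{k+1}$, the walk has visited $\{w<2^{k-2}\}$. Hence
$$\mathbf Q(E)\le\sum_{k\in\mathbb Z}\int_{2^k\le w<2^{k+1}}2^{k-2}\kappa(w)\le\tfrac14\int\Phi(w)=\tfrac14\int q .$$

Now fix a path satisfying (10). Put $\kappa_j=\kappa(w(X_j))$ and $r_j=\prod_{i<j}(1-\kappa_i)$, so that $\tau=j$ has conditional probability $r_j\kappa_j$. On $E^c\cap\{\tau=j\}$, concavity gives $\kappa_j\le8\min_{i\le j}\kappa_i$.

The numbers $e_j=r_j\min_{i\le j}\kappa_i$ are nonincreasing, and their sum is at most $1$. By summation by parts and (10), the conditional probability of $E^c\cap\{X_\tau\notin A\}$ is at most
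$$8\sum_je_j1\{X_j\notin A\}\le\tfrac8{32}\sum_je_j\le\tfrac14 .$$
Paths violating (10) have mass at most $\frac14\int q$. Altogether $\mathbf Q(X_\tau\notin A)\le\frac34\int q$, and (9) finishes the proof. ∎

**Proposition 4.** *Let $\xi$ be a stationary locally finite random measure, of finite or infinite intensity. Let $q_n$ be dissipated sources. Suppose that $\xi(q_n)$ is tight and that $\xi(\Phi(w_{q_n}))\to0$ in probability. Then $\xi(q_n)\to0$ in probability.*

*Proof.* Suppose not. By tightness there are $M,\gamma>0$ such that $\mathbb E[\xi(q_n);\,\xi(q_n)\le M]\ge\gamma$ for infinitely many $n$. Fix $\varepsilon>0$. For such a $q=q_n$ define
$$\mathcal A=\{\mu:\mu(\Phi(w_q))\le\varepsilon\},\qquad\mathcal B=\{\mu:\mu(q)\le M\},$$
and take $n$ so large that $\mathbb P(\xi\notin\mathcal A)\le\varepsilon$.

Every stationary locally finite random measure has a $\sigma$-finite Palm measure $\Pi$ [Me]. For $H\ge0$ it satisfies
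$$\mathbb E\int H(x,\xi)\,\xi(dx)=\iint H(x,\theta_x\mu)\,\Pi(d\mu)\,dx .$$
Put $a(x)=\Pi\{\theta_x\mu\in\mathcal A\}$ and $b(x)=\Pi\{\theta_x\mu\in\mathcal B\}$. Then
$$\int a\,\Phi(w_q)\le\varepsilon,\qquad\gamma\le\int bq\le M .$$
Let $D$ be the set of $y$ such that $b(y)<\infty$ and $\{a>b(y)/2\}$ is thick at $y$. We show that $D$ carries most of $\int bq$.

Take $S$ independent of $\xi$, and put
$$R(\mu,S)=\sup_{n\ge1}\frac1n\sum_{j<n}1\{\theta_{S_j}\mu\notin\mathcal A\}.$$
The sequence $(\theta_{S_j}\xi)_j$ is stationary. The maximal ergodic inequality gives $\mathbb P(R(\xi,S)>\sqrt\varepsilon)\le\sqrt\varepsilon$, so $\mathbb ER(\xi,S)\le2\sqrt\varepsilon$.

Let $y\notin D$ with $b(y)<\infty$. Whenever $a(y+S_j)\le b(y)/2$, we have
$$\Pi\{\theta_y\mu\in\mathcal B,\ \theta_{S_j}\theta_y\mu\notin\mathcal A\}\ge b(y)/2 .$$
With probability more than $1/4$, there is an $n$ for which this happens for more than $n/32$ indices $j<n$. Therefore
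$$\mathbb E\int1_{\mathcal B}(\theta_y\mu)\,R(\theta_y\mu,S)\,\Pi(d\mu)\ge b(y)/256 .$$
Multiply by $q(y)$ and integrate. The Palm formula gives
$$\int_{D^c}bq\le256\,\mathbb E\big[\xi(q)1_{\mathcal B}(\xi)R(\xi,S)\big]\le512M\sqrt\varepsilon .$$

For $r>0$, the set $\{a>r\}$ is thick at every point of $D\cap\{b>2r\}$. Apply Lemma 3 to $q1_{D\cap\{b>2r\}}$, and use that $w_q$ increases with $q$. This gives
$$\varepsilon\ge\int_0^\infty\!dr\int_{a>r}\Phi(w_q)\ge\frac14\int_0^\infty\!dr\int_{D\cap\{b>2r\}}q=\frac18\int_Dbq\ge\frac{\gamma-512M\sqrt\varepsilon}{8}.$$
This is false for small $\varepsilon$. ∎

## 6. Proof of Theorem C

Here $\chi$ is Poisson with intensity $h$. We take $\phi(w)=1-e^{-w}$, so that $\kappa(w)=\int_0^1(1-e^{-tw})dt$ satisfies the assumptions of §5. Every bounded integrable $q\ge0$ is a source, since $w_q\le q+1$. As $\hat h(t)\ne1$ for $t\ne0$, Corollary B(a) shows that the condition in Theorem C is equivalent to persistence.

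By induction on generations, $e^{-w_q(x)}$ is the Laplace functional at $q$ of the family of a particle at $x$. For the thinned families, the corresponding exponent solves $w^s=q+sP\phi(w^s)$. It is integrable and increases to $w_q$. Integrating this equation gives $(1-s)\int\phi(w^s)=\int q-\int\Phi(w^s)$. The left side is the Laplace exponent of $\xi^s$ divided by $c$. So Lemma 1 yields
$$\mathcal C(q)=\int q-\int\Phi(w_q).\tag{11}$$

### 6.1 Existence

Assume persistence and let $\xi\sim\pi_c$. It is simple by Proposition 2. By [HO], $\xi^s$ has stochastic intensity $c(1-s)+s\int_{(-\infty,t)}h(t-r)\xi^s(dr)$.

Take $f_0\in C_c^+(-\infty,a)$ and $k\in C_c^+(a,\infty)$. Then
$$\mathbb E\big[e^{-\xi^s(f_0)}\xi^s(k)\big]=\mathbb E\Big[e^{-\xi^s(f_0)}\Big(c(1-s)\int k+s\,\xi^s(Pk)\Big)\Big].$$
For $k'\in C_c^+$, the variables $\xi^s(k')$ converge in law to $\xi(k')$ and have the same mean, so they are uniformly integrable. Hence $\mathbb E[e^{-\xi^s(f_0)}\xi^s(k')]$ converges to the corresponding expectation for $\xi$. All these expectations are $c$-Lipschitz in $k'\in L^1$, so the convergence extends to $k'=Pk$.

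Since $\xi(Pk)=\int k\lambda$, we obtain
$$\mathbb E\big[e^{-\xi(f_0)}\xi(k)\big]=\mathbb E\Big[e^{-\xi(f_0)}\int k\lambda\Big].$$
A monotone class argument, with $\xi\{a\}=0$ a.s., shows that $\lambda$ is the intensity of $\xi$. This property is preserved under mixtures.

### 6.2 A martingale for an arbitrary solution

Let $\xi$ be any critical Hawkes process, with filtration $(\mathcal F_t)$. Fix a nonzero $f\in C_c^+$. By stationarity we may assume that its support lies in $(0,\infty)$. Put $w=w_f$. This function is bounded and vanishes to the right of the support of $f$.

The stochastic intensity of a nonexplosive simple point process on a half-line determines its law [Ja]. Together with [HO], this identifies the conditional law of $\xi$ on $(t,\infty)$ given $\mathcal F_t$. It consists of the families of Poisson immigrants with the locally integrable intensity $y\mapsto\int_{(-\infty,t]}h(y-r)\xi(dr)$. For $t\le0$ it follows that
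$$M_t:=\mathbb E\big[e^{-\xi(f)}\mid\mathcal F_t\big]=e^{-\xi(q_t)},\qquad q_t=1_{(-\infty,t]}\,P\big(\phi(w)1_{(t,\infty)}\big).$$
As $t\to-\infty$, $M_t$ converges a.s. to $\mathbb E[e^{-\xi(f)}\mid\mathcal F_{-\infty}]>0$. So $\xi(q_t)$ has an a.s. finite limit.

For $r<t\le0$, Fubini's theorem gives
$$\xi(q_t)=\xi(q_r)+\int_{(r,t]}w\,d\xi-\int_r^t\lambda(y)\phi(w(y))\,dy .$$
Thus $M$ is càdlàg, $\inf_{t\le0}M_t>0$, and $M$ jumps by $-M_{x-}\phi(w(x))$ at each point $x$ of $\xi$. The squared jumps of a bounded martingale are a.s. summable. Since $w$ is bounded, $\Phi(w)\le C\phi(w)^2$. Hence
$$\xi\big(\Phi(w)1_{(-\infty,0]}\big)<\infty\quad\text{a.s.}\tag{12}$$

### 6.3 Nonexistence

Suppose the cluster is not persistent. Then $\mathcal C$ vanishes on $C_c^+$, and hence on $L^1_+$. By (11), every source is dissipated.

The function $w1_{(-\infty,t]}$ solves (8) with source $q_t$, so $w_{q_t}\le w1_{(-\infty,t]}$. By (12), $\xi(\Phi(w_{q_t}))\to0$ a.s. Proposition 4 gives $\xi(q_{-n})\to0$ in probability. Therefore $\mathbb Ee^{-\xi(f)}=1$ for every $f$, and $\xi$ is empty.

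### 6.4 Classification

Now assume persistence. Then $\mathcal C(f)>0$. Also, $h$ has infinite mean, since otherwise $|1-\hat h(t)|\le C|t|$ and (1) fails.

By (9), $q_t$ is the density of the first position in $(-\infty,t]$ of the killed walk started from $f$. Hence, as $t\to-\infty$,
$$\int q_t\ \downarrow\ \mathbf Q(\tau=\infty)=\mathcal C(f).$$
We claim that for every $a>0$,
$$\|q_t-q_t(\cdot-a)\|_1\to0.\tag{13}$$

Let $H_t(y)$ be the law of the first position in $(-\infty,t]$ of the unkilled walk $y+S$. Walks with an absolutely continuous step law, started from any two points, can be coupled to agree eventually [Th, Ch. 3]. So $\|H_t(y)-H_t(y+a)\|\to0$ in total variation.

Next, $\theta_aH_t(y)=H_{t+a}(y+a)$. The first entrances to $(-\infty,t+a]$ and $(-\infty,t]$ differ only if the walk visits $(t,t+a]$. That probability tends to $0$, by the renewal theorem for infinite mean. Therefore $\|H_t(y)-\theta_aH_t(y)\|\to0$.

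For $t<r\le0$, the measure $q_t\,dx$ is dominated by $\int q_r(y)H_t(y)\,dy$, and their masses differ by at most $\int q_r-\mathcal C(f)$. Let $t\to-\infty$ and then $r\to-\infty$ to obtain (13).

Let $I\in[0,\infty]$ be the conditional mean of $\xi(0,1]$ given the invariant $\sigma$-field. We show that
$$\xi(q_t)\to I\,\mathcal C(f)\quad\text{in probability in }[0,\infty].\tag{14}$$
First suppose $\mathbb EI<\infty$, and put $u_L=L^{-1}1_{[0,L]}$. Then
$$\mathbb E\Big|\xi(q_t)-I\!\int q_t\Big|\le\mathbb EI\,\|q_t-q_t*u_L\|_1+\|q_t\|_1\,\mathbb E|\xi(u_L)-I| .$$
Let $t\to-\infty$ using (13), and then $L\to\infty$ using the mean ergodic theorem. This proves (14) for every stationary random measure of finite intensity.

Applying this to $\xi1_{\{I\le k\}}$ gives (14) on $\{I<\infty\}$. On $\{I=\infty\}$, apply it to the subprocess of points $x$ with $\xi[x-1,x+1]\le k$. This subprocess has finite intensity, and its conditional intensity increases to $I$ as $k\to\infty$. So (14) holds there too.

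By §6.2 the limit of $\xi(q_t)$ is finite. Hence $I<\infty$ a.s., and
$$\mathbb E\big[e^{-\xi(f)}\mid\mathcal F_{-\infty}\big]=e^{-I\mathcal C(f)} .$$
So $\xi$ has law $\int\pi_c\,\mathbb P(I\in dc)$.

Finally, if $\xi\sim\pi_c$, then $\mathbb EI=c$ and $\mathbb Ee^{-I\mathcal C(f)}=e^{-c\,\mathcal C(f)}$. Strict convexity gives $I=c$ a.s. The last display then shows that $\mathcal F_{-\infty}$ is independent of $\xi$. It is therefore trivial, and $\pi_c$ is ergodic. ∎

## 7. Proof of Theorem D

Here $\phi(w)=1-\mathbb E(1-w)^K$ on $[0,1]$, so that
$$\kappa(w)=1-\sum_{k\ge0}\mathbb P(K>k)(1-w)^k .$$
Extend $\kappa$ as a constant beyond $1$. It then satisfies the assumptions of §5.

### 7.1 Part (a)

Instability forces $\mathbb P(K=0)>0$. Run an equilibrium as a stationary Markov chain $(\zeta_n)_{n\in\mathbb Z}$, with filtration $(\mathcal F_n)$. View the chain as a stationary random measure on $\mathbb G\times\mathbb Z$.

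Fix $f\in C_c^+$. Set $v_0=1-e^{-f}$, $w_n=Pv_{n-1}$ and $v_n=\phi(w_n)$. Instability means that $\int w_n\to0$. The bounded reversed martingale
$$M_n=\mathbb E\big[e^{-\zeta_0(f)}\mid\mathcal F_{-n}\big]=\prod_{x\in\zeta_{-n}}(1-v_n(x))$$
has $\inf_nM_n>0$ a.s. Since $v_n\ge\mathbb P(K>0)\,w_n$, the sequence $\zeta_{-n}(w_n)$ is a.s. bounded.

Let $\sigma_n^2(x)=\operatorname{Var}\prod_i(1-v_{n-1}(x+Y_i))$. Independence of the clusters gives
$$\mathbb E[M_{n-1}^2\mid\mathcal F_{-n}]\ge M_n^2\big(1+\zeta_{-n}(\sigma_n^2)\big).$$
Summing, $\mathbb E\sum_nM_n^2\,\zeta_{-n}(\sigma_n^2)\le1$.

Condition on $K$, and use $\operatorname{Var}Z\ge\mathbb P(Z=1)\,\mathbb E(1-Z)^2$. This gives
$$\sigma_n^2\ge\operatorname{Var}\big[(1-w_n)^K\big]\ge\tfrac14\,\mathbb P(K=0)\,\mathbb E(Kw_n\wedge1)^2 .$$
By (2),
$$\Phi(w)\le\mathbb E[(Kw)^2\wedge Kw]\le(1+C)\,\mathbb E(Kw\wedge1)^2 .$$
Hence $\sum_n\zeta_{-n}(\Phi(w_n))<\infty$ a.s.

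Apply §5 to the space-time walk. Let $q_n$ equal $w_n$ on the slice $-n$ and vanish elsewhere. Then $w_{q_n}$ equals $w_m$ on each slice $-m\le-n$, and vanishes on the others.

For a source $q'\le q_n$, the solution has slices $w'_m\le w_m$, and $\int w'_m-\int w'_{m+1}=\int\Phi(w'_m)$. Since $\int w_m\to0$, summing shows that $q_n$ is dissipated. Proposition 4 now gives $\zeta_{-n}(w_n)\to0$ in probability. Thus $M_n\to1$, and $\zeta_0$ is empty. ∎

### 7.2 Part (b)

The construction alternates rare large litters with long jumps that spread them out. Put $\varepsilon_j=2^{-j-1}$ for $j\ge0$, and $m_k=\sum_{j\le k}\varepsilon_j=1-\varepsilon_k$. We will choose increasing integers $K_j,L_j$ with $K_0=L_0=1$. Define
$$\mathbb P(K=K_j)=\varepsilon_j/K_j,\qquad\rho=\sum_j\varepsilon_j\,\mathrm{Unif}\{1,\dots,L_j\},$$
with $K=0$ otherwise. Then $\mathbb EK=1$.

Let $A_Lv(x)=L^{-1}\sum_{y=1}^Lv(x+y)$, and define the truncations
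$$\phi_k(w)=\sum_{j\le k}\frac{\varepsilon_j}{K_j}\big(1-(1-w)^{K_j}\big),\qquad P_l=\sum_{j\le l}\varepsilon_jA_{L_j},\qquad T_{k,l}v=\phi_k(P_lv).$$
For finitely supported $v:\mathbb Z\to[0,1]$, put $C_{k,l}(v)=\sum_{n\ge0}\|T_{k,l}^nv\|_1$. The $n$th term is at most $(m_km_l)^n\|v\|_1$, so limits may be taken term by term.

Run the truncated, subcritical system from time $-\infty$, with Poisson$(a)$ immigrants per site and step. Its translation-invariant law has generating functional
$$\mathbb E\prod_{x\in\zeta}(1-v(x))=e^{-aC_{k,l}(v)}.$$

*Large litters.* As $K_k\to\infty$,
$$C_{k,k-1}(v)\to C_{k-1,k-1}(v).\tag{15}$$
Indeed, $0\le\phi_k-\phi_{k-1}\le1/K_k$, and each iterate is supported in a finite set independent of $K_k$.

*Long jumps.* For fixed $K_k$, as $L_k\to\infty$,
$$C_{k,k}(v)\to\gamma_k\,C_{k,k-1}(v),\qquad\gamma_k=1+\frac{m_k\varepsilon_k}{1-m_k^2}\ge\frac43 .\tag{16}$$
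To see this, write $u_n=T_{k,k-1}^nv$ and $T^n_{k,k}v=u_n+r_n$. Then $r_0=0$, and
$$r_{n+1}=\phi_k(P_{k-1}u_n+e_n)-\phi_k(P_{k-1}u_n),\qquad e_n=P_kr_n+\varepsilon_kA_{L_k}u_n\ge0 .$$
By induction on $n$, $\|e_n\|_\infty\to0$. Outside the fixed finite support of $P_{k-1}u_n$, we have $r_{n+1}=(m_k+o(1))e_n$. So the limits $R_n=\lim\|r_n\|_1$ exist and satisfy
$$R_{n+1}=m_k^2R_n+m_k\varepsilon_k\|u_n\|_1 .$$
Summing over $n$ gives (16).

*Choice of parameters.* Put $a_k=(\gamma_1\cdots\gamma_k)^{-1}$, so that $a_k\to0$, and let $V_k=a_kC_{k,k}$. Enumerate the finitely supported functions with rational values in $[0,1]$ as $v^1,v^2,\dots$.

By (15) and (16), we can choose first $K_k$ and then $L_k$ so that $|V_k-V_{k-1}|\le4^{-k}$ on each of the functions
$$v^i,\quad T_{j,j}v^i\qquad(i\le k,\ j<k),\qquad\qquad t1_{\{0\}}\quad(0\le t\le1).$$
Uniformity in $t$ is available because monotone functions that converge pointwise to a continuous function on $[0,1]$ converge uniformly.

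We impose one more condition on $K_k$:
$$\varepsilon_k\sum_{n\ge0}\sum_x\big(P_{k-1}^n1_{\{0\}}(x)-1/K_k\big)_+\ge\tfrac14 .\tag{17}$$
This is possible because the left side increases to $\varepsilon_k/(1-m_{k-1})=1/2$ as $K_k\to\infty$.

*The cluster is unstable.* We have $\Phi(w)\ge\sum_k\varepsilon_k(w-1/K_k)_+$. By (17), $\sum_n\sum_x\Phi(P^n1_{\{0\}}(x))=\infty$. Corollary B(d) gives instability.

*There is a nonempty equilibrium.* Our choices give $\sup_kV_k(t1_{\{0\}})\to0$ as $t\downarrow0$. So the translation-invariant laws with generating functionals $e^{-V_k}$ are tight. Let $\pi$ be a subsequential limit, with generating functional $e^{-V}$. It is nonempty, because
$$V(1_{\{0\}})\ge V_0(1_{\{0\}})-\tfrac13\ge\tfrac23 .$$

By definition, $V_k(v)=a_k\|v\|_1+V_k(T_{k,k}v)$. For $v=v^i$ and $k\ge i$, the functionals $V$ and $V_k$ differ by at most $4^{-k}$ at both $v$ and $T_{k,k}v$. Hence $V(T_{k,k}v)\to V(v)$.

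Since $T_{k,k}v\uparrow\phi(Pv)$, monotone convergence gives $V(\phi(Pv))=V(v)$ for every $v=v^i$. The left side is the exponent after one step of the full critical dynamics. So $\pi$ is an equilibrium. ∎
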